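\documentclass[12pt, oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[textwidth=6in, textheight=9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\kn}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title[A short disproof of the Bernhard-Jablan Conjecture]
{A short disproof of the Bernhard-Jablan Unknotting Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, checkable by hand, of Brittenham and Hermiller's theorem
that some nontrivial knot has no minimal diagram containing a crossing whose
change lowers the unknotting number. The argument takes place among connected
sums of two-strand torus knots, and its one calculation is a few lines of
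arithmetic with fractions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The unknotting number $u(K)$ counts the fewest crossing changes that turn a knot
$K$ into the unknot, with isotopies allowed between the changes. The changes may
be made in any of infinitely many diagrams, and one would like to confine the
search to the \emph{minimal} diagrams, those with the fewest crossings.
Nakanishi \cite{nakanishi} and Bleiler \cite{bleiler} found that it is not
enough to make all of the changes in one minimal diagram. Bernhard
\cite{bernhard} and Jablan \cite{jablan} proposed that it is enough if one
returns to a minimal diagram after each change. Call $K'$ a \emph{neighbor} of
$K$ if it results from changing one crossing in some minimal diagram of $K$.

\begin{conjecture}[Bernhard-Jablan]\label{conj:bj}
Every nontrivial knot $K$ has a neighbor $K'$ with $u(K')<u(K)$.
\end{conjecture}

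Our purpose is to give a simple proof of the following result of \cite{bh21}.

\begin{theorem}[Brittenham-Hermiller]\label{thm:fail}
There is a nontrivial knot $K$ such that $u(K')\ge u(K)$ for every neighbor $K'$
of $K$. Thus Conjecture~\ref{conj:bj} is false.
\end{theorem}

The original proof finds the neighbors of the knot $K13n3370$ by having a
computer identify about twenty million diagrams. It also uses the flyping
theorem and lower bounds on unknotting numbers from several sources, and it
concludes that one of four knots is a counterexample. Lee \cite{lee} has since
added Heegaard Floer computations to show that $K13n3370$ itself is one. The
proof given here needs no computer, no knot tables, no flyping theorem and no
lower bound on any unknotting number. Like the original, it does not single out
the knot.

For odd $e$, let $T_e$ be the $(2,e)$ torus knot, the closure of the two-strand
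braid $\sigma^e$. Its genus is $g(T_e)=(|e|-1)/2$. Let $\cT$ be the set of all
finite connected sums of the knots $T_e$, with $e$ of either sign. In
Section~\ref{sec:proof} we prove:

\begin{theorem}\label{thm:example}
The family $\cT$ has the following properties.
\begin{enumerate}[(a)]
\item If $K\in\cT$ is nontrivial, then every neighbor $K'$ of $K$ lies in $\cT$
and has $g(K')=g(K)-1$.
\item The knot $T_7\#T_{-7}$, of genus $6$, has unknotting number at most $5$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:fail} follows at once. By (b), some knot in $\cT$ has $u<g$.
Let $K$ be one of least genus; it is nontrivial, since $g(K)>0$. If $K'$ is a
neighbor of $K$, then (a) and the choice of $K$ give
\[
u(K')\ \ge\ g(K')\ =\ g(K)-1\ \ge\ u(K).
\]

Part (a) is an easy consequence of textbook facts about alternating diagrams, and
the descent above is a form of the induction in \cite[Corollary~2.2]{bh21}.
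Part (b) is also due to Brittenham and Hermiller \cite{bhadd}: it is their
counterexample to the additivity of unknotting number. They found it by computer
search, and verified it with SnapPy and with several figures of isotopies. Wang
and Zhang \cite{wz} gave another verification by pictures. We do not assume (b).
Our five crossing changes were obtained by transcribing the unknotting sequence
of \cite{bhadd}, and the contribution here is a short proof that they work. We
write each knot as a three-strand braid with rational exponents. The two
difficult isotopies then become two instances of one identity,
Lemma~\ref{lem:key}, which comes from a half turn of an octahedron. The rules for
this notation are tangle versions of the blow-downs and symmetries of chain links
used by Martelli, Petronio and Roukema \cite{mpr}; we prove them directly.

Section~\ref{sec:further} notes that the same argument gives infinitely many
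counterexamples, and Section~\ref{sec:future} records what it leaves open.

\section{The proof of Theorem~\ref{thm:fail}}\label{sec:proof}

\subsection{Neighbors of sums of torus knots}\label{sub:neighbors}

We regard diagrams as lying in $S^2$. A diagram is \emph{prime} if every circle
meeting it transversely in two points has no crossings on one of its sides. We
use additivity of genus, uniqueness of prime decomposition, and two classical
theorems.
\begin{itemize}
\item If a minimal diagram of an alternating knot is prime, then it is
alternating (Kauffman, Murasugi, Thistlethwaite; see
\cite[Theorem~5.9]{lickorish}).
\item A prime alternating diagram does not represent a composite knot
(Menasco \cite{menasco}; see \cite[Theorem~4.4]{lickorish}).
\end{itemize}
The nontrivial knots $T_e$ are prime, alternating and invertible. In particular,
every knot in $\cT$ is alternating, and orientations play no role in forming
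the sums.

\begin{proof}[Proof of Theorem~\ref{thm:example}(a)]
Let $D$ be a minimal diagram of $K$, and put $g=g(K)$. We use induction on the
number of prime summands of $K$.

Suppose first that $K=T_e$. Then $D$ has $c\le |e|=2g+1$ crossings. If it has $s$
Seifert circles, Seifert's algorithm gives $2g\le c-s+1$, so $s\le 2$. Every
crossing joins two different Seifert circles, so $s=2$, and $D$ is the closure of
a word of length $c$ in $\sigma^{\pm1}$. Since the closure has genus $g$, this
word has exponent sum $\pm(2g+1)$, and so it is $\sigma^{\pm(2g+1)}$. Changing any
crossing yields $T_{\pm(2g-1)}$, which has genus $g-1$.

Now suppose that $K$ is composite. By the two theorems above, $D$ is not prime.
It is therefore a connected sum of diagrams $D_1$ and $D_2$, each containing a
crossing. Each $D_i$ is a minimal diagram of the knot $K_i$ that it represents,
since otherwise $D$ could be made smaller. Hence $K_1$ and $K_2$ are nontrivial.
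As $K=K_1\#K_2$, both lie in $\cT$ and have fewer prime summands than $K$. A
crossing change in $D$ replaces one $K_i$ by a neighbor of $K_i$, and the result
follows by induction and additivity of genus.
\end{proof}

\subsection{Braids with rational exponents}\label{sub:words}

For $r\in\mathbb Q$, let $[r]$ be Conway's rational tangle with fraction $r$, so
that for an integer $n$ the tangle $[n]$ is a horizontal row of $n$ half twists.
The sum of tangles places them side by side. We recall three standard facts
\cite{conway},\cite{kl}.
\begin{enumerate}[(T1)]
\item A half turn about any of the three coordinate axes leaves $[r]$ unchanged.
\item $[r]+[n]=[n]+[r]=[r+n]$ for every integer $n$.
\item A quarter turn in the plane takes $[r]$ to $[-1/r]$, for $r\neq0$.
\end{enumerate}

Draw three strands running from left to right. Let $a^r$ denote a box containing
$[r]$ on the upper two strands, and $b^r$ such a box on the lower two. Words in
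these symbols are concatenated and closed up as braids are; see
Figure~\ref{fig:oct}. Thus $a=a^1$ and $b=b^1$ are the usual generators of the
three-strand braid group, and $a^ra^n=a^na^r=a^{r+n}$ for integers $n$.

Let $\Delta=aba=bab$ be the half twist of all three strands. Sliding a box
through $\Delta$ turns it over and moves it to the other pair of strands. So by
(T1) we have $a^r\Delta=\Delta b^r$ and $b^r\Delta=\Delta a^r$, and $\Delta^2$
commutes with every word. For $m\in\mathbb Z$ and $x_i\in\mathbb Q$, define
\[
\kn{x_1,\dots,x_n}{m}\ =\ \text{the closure of }\
\Delta^{2m}\,a^{x_1}\Delta^{-1}a^{x_2}\Delta^{-1}\cdots a^{x_n}\Delta^{-1}.
\]
Equality of such symbols means isotopy of links. Since
$\Delta^2a^x\Delta^{-1}a^y\Delta^{-1}=a^xb^y$,
\begin{equation}\label{eq:plain}
\kn{x_1,\dots,x_{2m}}{m}\ \text{ is the closure of }\
a^{x_1}b^{x_2}\cdots a^{x_{2m-1}}b^{x_{2m}}.
\end{equation}
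The list $x_1,\dots,x_n$ may be permuted cyclically. It may also be reversed: a
half turn about the vertical axis in the page reverses a word, and preserves
$a^r$ and $\Delta$. We use these two symmetries freely.

\begin{lemma}\label{lem:moves}
The following hold, with $x,y\in\mathbb Z$ in \eqref{eq:zero} and
$x_2x_3x_5x_6\neq0$ in \eqref{eq:oct}.
\begin{align}
\kn{\dots,x,1,y,\dots}{m}&=\kn{\dots,x-1,y-1,\dots}{m},\label{eq:plus}\\
\kn{\dots,x,-1,y,\dots}{m}&=\kn{\dots,x+1,y+1,\dots}{m-1},\label{eq:minus}\\
\kn{\dots,x,0,y,\dots}{m}&=\kn{\dots,x+y,\dots}{m-1},\label{eq:zero}\\
\kn{x_1,x_2,x_3,x_4,x_5,x_6}{3}&=
\kn{x_1,-\tfrac1{x_5},-\tfrac1{x_6},x_4,-\tfrac1{x_2},-\tfrac1{x_3}}{3}.
\label{eq:oct}
\end{align}
\end{lemma}

\begin{proof}
From $b=a^{-1}\Delta a^{-1}$ we obtain
\[
\Delta^{-1}a\Delta^{-1}=\Delta^{-2}b=a^{-1}\Delta^{-1}a^{-1},
\qquad
\Delta^{-1}a^{-1}\Delta^{-1}=\Delta^{-2}b^{-1}=\Delta^{-2}a\Delta^{-1}a .
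\]
These give \eqref{eq:plus} and \eqref{eq:minus}, and
$\Delta^{-1}a^0\Delta^{-1}=\Delta^{-2}$ gives \eqref{eq:zero}.

The left side of \eqref{eq:oct} is the closure of the word in
Figure~\ref{fig:oct}. With indices taken mod $6$, the left ends of box $i$ are
joined to boxes $i-1$ and $i-2$, and its right ends to boxes $i+1$ and $i+2$. The
boxes are thus the vertices of an octahedron in $S^2$. Placing box $1$ at the
origin and box $4$ at infinity gives the right-hand picture. There boxes $3$ and
$5$ have made a quarter turn, so by (T3) they contain $[-1/x_3]$ and $[-1/x_5]$.
Now give the plane a half turn about the origin. This preserves the pattern of
arcs, and by (T1) its only effect is to exchange the contents of opposite corner
boxes. It exchanges $x_2$ with $-1/x_5$ and $x_6$ with $-1/x_3$, which is
\eqref{eq:oct}.
\end{proof}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.95]
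\foreach \y in {0,0.7,1.4} {\draw[thick] (0.2,\y)--(6.8,\y);}
\foreach \i in {1,3,5} {
  \draw[fill=white] (\i-0.35,0.5) rectangle (\i+0.35,1.6);
  \node at (\i,1.05) {$x_{\i}$};}
\foreach \i in {2,4,6} {
  \draw[fill=white] (\i-0.35,-0.2) rectangle (\i+0.35,0.9);
  \node at (\i,0.35) {$x_{\i}$};}
\begin{scope}[shift={(11,0.7)}]
\draw (-0.4,-0.4) rectangle (0.4,0.4);
\foreach \s in {1,-1} {
  \foreach \t in {1,-1} {
    \draw (\s,\t) rectangle (2*\s,2*\t);
    \draw[thick] (0.4*\s,0.4*\t)--(\s,\t);
    \draw[thick] (2*\s,2*\t)--(2.5*\s,2.5*\t);}
  \draw[thick] (-1,2*\s) .. controls (-0.5,2.4*\s) and (0.5,2.4*\s) .. (1,2*\s);
  \draw[thick] (2*\s,-1) .. controls (2.4*\s,-0.5) and (2.4*\s,0.5) .. (2*\s,1);}
\node at (0,0) {$x_1$};
\node at (1.5,-1.5) {$x_2$};
\node at (1.5,1.5) {$-\frac1{x_3}$};
\node at (-1.5,1.5) {$-\frac1{x_5}$};
\node at (-1.5,-1.5) {$x_6$};
\end{scope}
\end{tikzpicture}
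\end{center}
\caption{The word $a^{x_1}b^{x_2}a^{x_3}b^{x_4}a^{x_5}b^{x_6}$ and its closure.
On the right, the four outer arcs run to box $4$ at infinity.}\label{fig:oct}
\end{figure}

\begin{lemma}\label{lem:changes}
In each of the following pairs, the two links differ by one crossing change.
\begin{enumerate}[(A)]
\item $\kn{\dots,x,y,\dots}{m}$ and $\kn{\dots,x+2,y+2,\dots}{m-1}$.
\item $\kn{\dots,-2,\dots}{m}$ and $\kn{\dots,\frac23,\dots}{m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:plus} and \eqref{eq:minus}, the links in (A) are
$\kn{\dots,x+1,\pm1,y+1,\dots}{m}$. For (B), the tangles $[-\frac12]+[\pm1]$
differ in one crossing. They are $[\frac12]$ and $[-\frac32]$, whose quarter turns
are $[-2]$ and $[\frac23]$.
\end{proof}

\begin{lemma}\label{lem:key}
For all nonzero rational numbers $y$ and $z$,
\[
\kn{2,\tfrac23,4,y,z}{2}=\kn{2,-2-\tfrac1y,-\tfrac1z}{3}.
\]
\end{lemma}

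\begin{proof}
Apply \eqref{eq:minus}, then \eqref{eq:oct}, and then \eqref{eq:plus} three times:
\begin{align*}
\kn{2,\tfrac23,4,y,z}{2}
&=\kn{1,-1,-\tfrac13,4,y,z}{3}
 =\kn{1,-\tfrac1y,-\tfrac1z,4,1,3}{3}\\
&=\kn{-1-\tfrac1y,-\tfrac1z,4,1,2}{3}
 =\kn{-1-\tfrac1y,-\tfrac1z,3,1}{3}
 =\kn{-2-\tfrac1y,-\tfrac1z,2}{3}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}(b)}\label{sub:example}

The knot $T_7\#T_{-7}$ is the closure of $a^7b^{-7}$, which is $\kn{7,-7}{1}$.
Each of the five arrows below is a crossing change from Lemma~\ref{lem:changes},
applied to the underlined entries.
\begin{align*}
\kn{7,-7}{1}
&=\kn{8,\underline{-6,1}}{1}
  &&\text{by \eqref{eq:plus}}\\
\xrightarrow{\ \mathrm A\ }\quad\kn{8,-4,3}{0}
&=\kn{\underline{4,0},4,-4,3}{1}
  &&\text{by \eqref{eq:zero}}\\
\xrightarrow{\ \mathrm A\ }\quad\kn{2,\underline{-2},4,-4,3}{2}
&\\
\xrightarrow{\ \mathrm B\ }\quad\kn{2,\tfrac23,4,-4,3}{2}
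&=\kn{2,-\tfrac74,-\tfrac13}{3}
  &&\text{by Lemma~\ref{lem:key}}\\
&=\kn{2,-\tfrac34,1,\tfrac23}{3}
  &&\text{by \eqref{eq:plus}}\\
&=\kn{2,\tfrac14,\underline{1,2},\tfrac23}{3}
  &&\text{by \eqref{eq:plus}}\\
\xrightarrow{\ \mathrm A\ }\quad\kn{2,\tfrac14,3,4,\tfrac23}{2}
&=\kn{2,\tfrac23,4,3,\tfrac14}{2}
  &&\text{by reversal}\\
&=\kn{2,\underline{-\tfrac73,-4}}{3}
  &&\text{by Lemma~\ref{lem:key}}\\
\xrightarrow{\ \mathrm A\ }\quad\kn{2,-\tfrac13,-2}{2}
&=\kn{3,-\tfrac13,-1,1}{2}
  &&\text{by \eqref{eq:plus}.}
\end{align*}

It remains to see that the last knot is trivial. By \eqref{eq:plain} it is the
closure of $a^3b^{-1/3}a^{-1}b$. The two $a$-boxes are joined to each other by
both of their upper ends. Together they form the vertical stack of $[3]$ and
$[-1]$, which by (T2) and (T3) is the rational tangle with fraction
$(\frac13-1)^{-1}=-\frac32$. The upper ends of one $b$-box are joined to the right
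side of this stack, and those of the other to its left side, while the lower ends
of the two $b$-boxes are joined to each other. So the $b$-boxes flank the stack
after a quarter turn each, and appear as $[3]$ and $[-1]$. The knot is therefore
the numerator closure (upper ends joined, lower ends joined) of
\[
[-1]+[-\tfrac32]+[3]=[\tfrac12].
\]
The tangle $[\frac12]$ is a vertical column of two crossings, and its numerator
closure is the unknot. This proves Theorem~\ref{thm:example}, and with it
Theorem~\ref{thm:fail}.\qed

\section{Further examples}\label{sec:further}

In \cite[Section~4]{bh21} it is asked whether Conjecture~\ref{conj:bj} holds for
alternating knots, and whether it fails infinitely often.
Theorem~\ref{thm:example} answers both questions if composite knots are allowed.

\begin{corollary}
Infinitely many alternating knots are counterexamples to
Conjecture~\ref{conj:bj}.
\end{corollary}

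\begin{proof}
Fix $d\ge1$. The sum of $d$ copies of $T_7\#T_{-7}$ has genus $6d$ and unknotting
number at most $5d$. So we may choose $K_d\in\cT$ of least genus subject to
$u(K_d)\le g(K_d)-d$. Every neighbor $K'$ of $K_d$ lies in $\cT$ and has smaller
genus, and hence
\[
u(K')\ \ge\ g(K')-d+1\ =\ g(K_d)-d\ \ge\ u(K_d).
\]
Since $g(K_d)\ge d$, the knots $K_d$ are nontrivial, and infinitely many of them
are distinct.
\end{proof}

\section{The future}\label{sec:future}

Start at $T_7\#T_{-7}$, and pass to a neighbor with $u<g$ for as long as there is
one. The process stops at a counterexample of the form $T_p\#T_{-q}$ with
$p,q\in\{1,3,5,7\}$, but our argument does not say which. It also says nothing
about prime alternating knots. For these the conjecture holds when $u=1$, by a
theorem of McCoy \cite{mccoy}, and Lee \cite{lee} lists many which would be
counterexamples if their unknotting number were $2$. It would be interesting to
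know whether the moves of Section~\ref{sub:words} can unknot one of them with two
crossing changes.

\end{document}
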